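\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\row}{\mathrm{row}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\dia}{\mathrm{diag}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\title{Supports of Markov random fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chandgotia and Meyerovitch asked whether a subshift of finite type which is the support of a shift-invariant Markov random field must also be the support of a shift-invariant Gibbs measure. We show that the answer is negative in every dimension $d\geq 2$. Our examples rule out all finite-range interactions, including those that are unbounded or not shift-invariant, as well as all potentials of summable variation. For $d\geq 3$, the Markov random field is ergodic.
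\end{abstract}

\tableofcontents

\section{Introduction}

A random configuration on $\Z^d$ can be local in two senses. It is a Markov random field if every finite region depends on the rest of the lattice only through its boundary. It is a Gibbs measure if its conditional probabilities come from a sum of local energies. The Hammersley--Clifford theorem \cite{HC71} states that a Markov random field in which every pattern has positive probability is Gibbs for a nearest-neighbor interaction. When some patterns are forbidden, this fails even on finite graphs \cite{Mou74}. On $\Z$ it remains true for shift-invariant fields over a finite alphabet, because these are Markov chains \cite{CHMMP14}. On $\Z^2$, Chandgotia and Meyerovitch \cite{CM16} built shift-invariant Markov random fields that are not Gibbs for any shift-invariant interaction of finite range.

Such examples separate two classes of measures, but leave open the possibility that the two classes live on the same subshifts. This is one of the problems that conclude \cite{CM16}: if a subshift of finite type (SFT) is the support of a shift-invariant Markov random field, is it also the support of a shift-invariant Gibbs measure for a finite-range interaction? The answer is positive for $d=1$ by \cite{CHMMP14}. We settle the remaining dimensions.

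\begin{theorem}\label{thm_main}
For every $d\geq 2$, there exists a nearest-neighbor $\Z^d$-SFT such that:
\begin{enumerate}
\item It is the support of a shift-invariant Markov random field, which is ergodic if $d\geq 3$,
\item It is not the support of a shift-invariant Gibbs measure for any finite-range interaction, whether or not the interaction is shift-invariant or bounded,
\item It is not the support of a shift-invariant Gibbs measure, nor of an equilibrium measure, for any potential of summable variation.
\end{enumerate}
\end{theorem}

The mechanism is already visible on a small example. Color $\Z^2$ in black and white so that every white point has a white neighbor to its right or above it, and give a weight $\lambda$ to each black point. A white point lies on an infinite white path, so it cannot be created in the black configuration by a finite modification. On the other hand, if white points are present, one can erase them from a large rectangle by diverting their paths along its border. For large $\lambda$, the gain in the rectangle exceeds the loss on the border, and white points have probability zero under every shift-invariant Gibbs measure.

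We draw this system on a square grid of arbitrary mesh $n$, and arrange that:
\begin{itemize}
\item A black vertex of a certain type controls a slider with about $n$ possible positions, which is immobilized when the vertex is white. The number of positions plays the role of $\lambda$, and is unbounded,
\item Vertices communicate through long rigid wires, to which a Markov random field can give any weight depending on $n$, thereby compensating for the sliders,
\item The two states of a wire are $0101\ldots$ and $1010\ldots$, and an interaction can only favor one of them by a factor that is bounded independently of $n$.
\end{itemize}

The last point needs care when the interaction is not shift-invariant. As observed in \cite{CM16} for $3$-colorings, such interactions can define shift-invariant conditional probabilities that no shift-invariant interaction defines. We control them by comparing grids of even and odd meshes. Some restriction on the interaction is unavoidable: Barbieri, G\'omez, Marcus, Meyerovitch and Taati \cite{BGMMT21} proved that every positive continuous specification, with arbitrary hard constraints, comes from a norm-summable interaction, which in general has infinite range and is not shift-invariant.

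Section \ref{sec_def} fixes the terminology. We build the two-dimensional SFT in Section \ref{sec_subshift} and the Markov random field in Section \ref{sec_mrf}. Section \ref{sec_obstruction} gives a criterion that forces white vertices to disappear, and Section \ref{sec_applications} checks it for interactions and for potentials. Higher dimensions are treated in Section \ref{sec_higher}, and Section \ref{sec_future} lists remaining questions. The classical theorems that we rely on are stated in Appendix \ref{sec_background}.

\section{Markov random fields and Gibbs measures}\label{sec_def}

\subsection{Preliminaries}

Let $A$ be a finite alphabet. Elements of $\Z^d$ are called \textbf{sites} and elements of $A^{\Z^d}$ are called \textbf{configurations}. The shift is defined by $\sigma^p(x)(q)=x(p+q)$. Distances and diameters refer to the supremum norm, and $Q_r=[-r,r]^d$. Two sites are \textbf{adjacent} if they differ by a vector of the canonical basis. The \textbf{boundary} $\partial F$ of $F\subseteq\Z^d$ is the set of sites outside $F$ that are adjacent to a site of $F$. We write $[x]_F$ for the set of configurations that agree with $x$ on $F$.

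An \textbf{SFT} is the set of configurations avoiding all the translates of finitely many finite patterns. It is \textbf{nearest-neighbor} if these patterns can be taken on pairs of adjacent sites. Two configurations are \textbf{asymptotic} if they differ at finitely many sites.

\begin{definition}[Markov random field]
A probability measure on $A^{\Z^d}$ is a \textbf{Markov random field} if for every finite $F$, the conditional law of $x|_F$ given $x|_{\Z^d\setminus F}$ is almost surely a function of $x|_{\partial F}$.
\end{definition}

\subsection{Gibbs measures}

Let $X$ be an SFT. A \textbf{cocycle} is a measurable real function $M$ on the asymptotic pairs of $X$ such that $M(x,z)=M(x,y)+M(y,z)$.

\begin{definition}[Gibbs measure]
A probability measure $\mu$ on $X$ is \textbf{Gibbs} for $M$ if for every finite $F$ and $\mu$-almost every $x$, the conditional law of $\mu$ given $x|_{\Z^d\setminus F}$ assigns to each $y\in X$ that agrees with $x$ outside $F$ a probability proportional to $e^{M(x,y)}$.
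\end{definition}

We consider two sources of cocycles.
\begin{itemize}
\item An \textbf{interaction of range $r$} is a family of functions $\Phi_B:A^B\to\R$, indexed by the non-empty sets $B\subseteq\Z^d$ of diameter at most $r$. We assume no relation between $\Phi_B$ and $\Phi_{B+p}$, and no uniform bound. Its cocycle is
\[
M_\Phi(x,y)=\sum_B\bigl(\Phi_B(y|_B)-\Phi_B(x|_B)\bigr).
\]
\item For $f:X\to\R$, let $\var_r(f)$ be the supremum of $|f(x)-f(y)|$ over the pairs that agree on $Q_r$. We say that $f$ is a \textbf{potential of summable variation} if $\sum_{r\geq 1}r^{d-1}\var_r(f)<\infty$. This class contains the H\"older functions. The cocycle of $f$ is
\[
M_f(x,y)=\sum_{p\in\Z^d}\bigl(f(\sigma^p(y))-f(\sigma^p(x))\bigr).
\]
\end{itemize}

\begin{lemma}\label{lem_gibbs}
Let $\mu$ be Gibbs for a cocycle $M$ on an SFT $X$.
\begin{enumerate}
\item If a cylinder $C$ has measure zero, then almost no configuration is asymptotic to an element of $C\cap X$,
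\item If $\mu$ is shift-invariant with support $X$ and $M=M_\Phi$ for a finite-range interaction $\Phi$, then $M$ is shift-invariant, i.e.\ $M(\sigma^p(x),\sigma^p(y))=M(x,y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For almost every $x$ that agrees outside a finite set $F$ with an element of $C\cap X$, the conditional probability of $C$ given $x|_{\Z^d\setminus F}$ is positive. These $x$ therefore form a null set, and there are countably many sets $F$.

For the second assertion, let $x,y\in X$ agree outside a finite set $F$, and let $G=F+Q_k$ where $k$ exceeds the range of $\Phi$ and the diameters of the forbidden patterns. All the elements of $X\cap[x]_{G\setminus F}$ admit the same fillings of $F$, with the same relative weights. Hence $\mu([y]_G)=e^{M(x,y)}\mu([x]_G)$. Both measures are positive, and are unchanged when $x$, $y$ and $G$ are translated.
\end{proof}

\section{The subshift}\label{sec_subshift}

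Until Section \ref{sec_higher} we work in dimension $2$. Let $e_1=(1,0)$, $e_2=(0,1)$ and $e_3=(1,1)$. We define an SFT $X$ by eight rules. The first three draw a grid, using diagonals to force square cells as is customary in tiling constructions, and the other five decorate its lines.

\subsection{The grid}

Each site $q$ carries four values $\row(q),\col(q),\dia(q),s(q)\in\{0,1\}$. The first three tell whether $q$ lies on a \textbf{row}, a \textbf{column} or a \textbf{diagonal}, collectively called \textbf{lines}. We call $s$ the \textbf{shading}.
\begin{itemize}
\item[(R1)] The functions $\row$, $\col$ and $\dia$ are invariant under translation by $e_1$, $e_2$ and $e_3$ respectively.
\item[(R2)] A site that lies on two lines lies on three, and is then called a \textbf{vertex}. Two vertices are never adjacent.
\item[(R3)] One has $s(q+e_1)-s(q)=\col(q+e_1)-\dia(q+e_1)$ and $s(q+e_2)-s(q)=\dia(q)-\row(q+e_2)$.
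\end{itemize}
For $n\geq 2$, the \textbf{grid of mesh $n$} has rows $j\in n\Z$, columns $i\in n\Z$, diagonals $i-j\in n\Z$ and shading $s(i,j)=\lfloor i/n\rfloor-\lfloor j/n\rfloor-\lfloor (i-j)/n\rfloor$. It obeys these rules, and $s(i,j)=1$ exactly when $(i\bmod n)<(j\bmod n)$.

\begin{lemma}\label{lem_grid}
A solution of (R1)--(R3) is a translate of the grid of mesh $n$ for some $n\geq 2$, or has exactly three lines, meeting at a vertex, or has at most one line. If there is at least one line, then the lines determine the shading.
\end{lemma}
\begin{proof}
Let $R,C,D\subseteq\Z$ be the sets of values of $j$, $i$ and $i-j$ along the rows, columns and diagonals. If two of them are non-empty, then there is a vertex, which we move to the origin. Applying (R2) along the row and the diagonal through the origin gives $C=D$ and $C=R$. If $i,j\in C$, then (R2) at $(i,j)$ gives $i-j\in C$. So $R=C=D=n\Z$ for some $n\geq 0$, and $n\neq 1$.

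If only one of the three sets is non-empty, then by (R3) the shading is monotone in the horizontal or in the vertical direction and changes at every line, so there is a single line. Finally, (R3) determines $s$ up to an additive constant, and in each of the above cases it forces $s$ to take both values.
\end{proof}

\subsection{Wires and sliders}

We add the following data. A site on a row or a column has a \textbf{type} in $\Z/3\Z$ and, if it is not a vertex, a \textbf{bit}. A site on a diagonal has a \textbf{digit} in $\{0,1\}$. A vertex has a \textbf{color}, black or white.
\begin{itemize}
\item[(R4)] When one moves one step to the right along a row or one step up along a column, the type increases by $1$ if one arrives at a vertex, and is unchanged otherwise.
\item[(R5)] Two adjacent sites of the same row or column, neither of which is a vertex, have different bits.
\item[(R6)] If a vertex $q$ is black, then the bits at $q-e_1$ and $q-e_2$ are $0$. If it is white, then at least one of the bits at $q+e_1$ and $q+e_2$ is $1$.
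\item[(R7)] If $q$ lies on a diagonal and is not a vertex of type $1$, then the digit at $q$ is at most the digit at $q+e_3$.
\item[(R8)] If $q$ is a white vertex of type $0$, then the digits at $q$ and $q+e_3$ are $0$ and $1$ respectively.
\end{itemize}
Let $A$ be the resulting alphabet and $X\subseteq A^{\Z^2}$ the resulting SFT.

All the rules can be checked in $2\times 2$ squares. Replacing $x(q)$ by the pattern $x|_{q+\{0,1\}^2}$ therefore recodes $X$ as a nearest-neighbor SFT $\widehat X$, which is the SFT announced in Theorem \ref{thm_main} for $d=2$. We identify the points of $X$ and $\widehat X$. The two presentations have the same asymptotic pairs, hence the same cocycles and Gibbs measures. They also have the same potentials of summable variation, and an interaction of range $r$ on $\widehat X$ can be rewritten as an interaction of range $r+1$ on $X$. The recoding will only matter when we check the Markov property.

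\subsection{Parameters}

Let $X_n\subseteq X$ be the set of configurations whose grid has mesh $n$, and let $Z_n\subseteq X_n$ be the set of those having a vertex of type $0$ at the origin. The set $Z_n$ is open and closed in $X$, and $X_n$ is an SFT which is a finite union of translates of $Z_n$. A finite modification cannot alter the lines or the types, so every element of $X$ asymptotic to an element of $Z_n$ belongs to $Z_n$.

In $Z_n$, we name the vertex located at $nu$ by its index $u=(a,b)\in\Z^2$. Its type is $a+b\bmod 3$, and its \textbf{successors} are $u+e_1$ and $u+e_2$.

The \textbf{wire} from $u$ to a successor $v$ consists of the $n-1$ sites strictly between $nu$ and $nv$. Its bits alternate, so it has two possible states. It is \textbf{active} if its last bit, the one next to $v$, is $1$. Its first bit equals its last bit if $n$ is even, and differs from it if $n$ is odd.

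If $u$ has type $0$, then $u-e_3$ and $u+2e_3$ have type $1$. The \textbf{track} of $u$ consists of the sites $nu+(k-n)e_3$ for $1\leq k\leq 3n$. The tracks partition the diagonals, and (R7) says that the digits on the track of $u$ form a word $0^t1^{3n-t}$. We call $t\in\{0,\ldots,3n\}$ the position of the \textbf{slider} of $u$.

The \textbf{parameters at $u$} are its color, the states of its two outgoing wires and, if $u$ has type $0$, the position of its slider. A family of parameters describes an element of $Z_n$ if and only if:
\begin{itemize}
\item[(P1)] Every active wire leads to a white vertex,
\item[(P2)] Every white vertex has an outgoing wire which is active if $n$ is even, inactive if $n$ is odd,
\item[(P3)] The slider of every white vertex of type $0$ is at position $n$.
\end{itemize}
We identify the elements of $Z_n$ with these families. In terms of indices, $Z_n$ is invariant under the translations by $3\Z^2$.

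\begin{proposition}\label{prop_dense}
The union of the sets $X_n$ is dense in $X$.
\end{proposition}
\begin{proof}
Let $x\in X$ belong to no $X_n$ and let $F$ be finite. We find the pattern $x|_F$ in $X_n$ for large even $n$, following the cases of Lemma \ref{lem_grid}.

If $x$ has at most one line, take all the vertices black and all the wires inactive, so that the sliders are free. A pattern with no line appears in the middle of a triangle of the appropriate shading. A piece of row or column appears in the middle of a wire of the appropriate type. A piece of diagonal carries a non-decreasing word, which can be produced halfway between two vertices by placing a slider.

Now assume that $x$ has a single vertex, and index the vertices of the grid of mesh $n$ from this one, whatever its type is. Copy from $x$ its color and the bits next to it, which fixes its four wires. Make the vertices $(a,0)$ and $(0,a)$ white for $a\geq 1$, and activate the wires joining two of them. Make the remaining vertices black and the remaining wires inactive. Then (P1) and (P2) hold. The vertices of the main diagonal are black, except possibly the central one, at which $x$ obeys (R8). We can therefore place the sliders of the main diagonal so as to reproduce the digits of $x|_F$, and place the other sliders at $n$.
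\end{proof}

\subsection{Grafts}

We will need to insert a prescribed pattern in a configuration by a finite modification, an operation called a graft in \cite{FH25}. A rectangle $P=[a,a']\times[b,b']$ of vertices is divided into its \textbf{interior} $[a+1,a'-1]\times[b+1,b'-1]$ and its \textbf{border}. We call $(a',b')$ its \textbf{corner}. Every vertex of the border, except the corner, has a successor on the border.

\begin{lemma}[Graft]\label{lem_graft}
Let $x,y\in Z_n$ and let $P$ be a rectangle. Assume that $n$ is odd, or that the corner of $P$ is white in $x$. There exists $z\in Z_n$ which is asymptotic to $x$ and has the parameters of $y$ in the interior of $P$.
\end{lemma}
\begin{proof}
If $n$ is odd, take the parameters of $y$ in $P$ and those of $x$ outside, and then deactivate all the wires having exactly one endpoint in $P$. Deactivating a wire cannot violate (P2), and the remaining active wires satisfy (P1).

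If $n$ is even, make the border white, put its sliders at $n$ and activate the wires joining two of its vertices. Copy from $y$ the colors and sliders of the interior and all the wires having an endpoint in the interior. Copy everything else from $x$. An active wire leads either to the border or to a vertex copied from the same configuration as the wire, which gives (P1). A white vertex which is not on the border keeps its outgoing wires, and so does the corner. The other vertices of the border have an active wire along the border, which gives (P2). Condition (P3) holds by construction.
\end{proof}

\section{A fully supported Markov random field}\label{sec_mrf}

We first build a Gibbs measure on each $X_n$, and then show that these measures share their conditional probabilities.

Let $\beta_n=n^2\log|A|$. Let $f_n(x)=\beta_n$ if the origin is the last site of an active wire of $x\in X_n$, and $f_n(x)=0$ otherwise. Let $\mu_n$ be an equilibrium measure of $f_n$ on $X_n$. By Theorem \ref{thm_LR}, $\mu_n$ is Gibbs for $M_{f_n}$, which gives a weight $e^{\beta_n}$ to each active wire.

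\begin{proposition}\label{prop_support}
The support of $\mu_n$ is $X_n$.
\end{proposition}
\begin{proof}
If $n$ is odd, let $W=X_n$. If $n$ is even, let $W$ be the set of elements of $X_n$ that have white vertices whose two coordinates are simultaneously arbitrarily large.

We claim that $\mu_n(W)>0$. Let $n$ be even. The configuration in which all the vertices are white and all the wires are active is periodic, and the average of $f_n$ over its orbit is $2\log|A|$. Entropies are at most $\log|A|$, so $\int f_n\,d\mu_n>0$. By (P1), the origin is then a white vertex with positive probability, and the claim follows from Poincar\'e recurrence for $\sigma^{e_3}$.

The set $W$ is shift-invariant, so $\mu_n(W\cap Z_n)>0$. Let $y\in Z_n$ and let $F$ be finite. By Lemma \ref{lem_graft}, every element of $W\cap Z_n$ is asymptotic to an element of $Z_n\cap[y]_F$. Lemma \ref{lem_gibbs} gives $\mu_n([y]_F)>0$. The support of $\mu_n$ thus contains $Z_n$ and its translates.
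\end{proof}

\begin{theorem}\label{thm_mrf}
The measure $\mu=\sum_{n\geq 2}2^{1-n}\mu_n$ is a shift-invariant Markov random field with support $\widehat X$.
\end{theorem}
\begin{proof}
It is shift-invariant, and has full support by Propositions \ref{prop_dense} and \ref{prop_support}.

We work in the presentation $\widehat X$. Let $F$ be finite. The mesh of a configuration can be read outside $F$. Hence for almost every $x\in X_n$, the conditional law of $\mu$ on $F$ is the law $\gamma_x$ on the valid fillings of $F$ that gives a weight $e^{\beta_n}$ to each active wire. It is enough to show that $\gamma_x=\gamma_{x'}$ whenever $x\in X_n$ and $x'\in X_{n'}$ agree on $\partial F$.

Since $\widehat X$ is nearest-neighbor, $x$ and $x'$ have the same valid fillings. In particular they have the same lines and vertices in $F$. Let $\pi,\pi'$ be two fillings. If they have the same bits, then they have equal probabilities under $\gamma_x$, and also under $\gamma_{x'}$.

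Otherwise, let $q\in F$ be any site at which their bits differ, and let $I$ and $I'$ be the wires containing $q$ in $x$ and $x'$. Changing one bit of a wire changes all of them, so $I$ and $I'$ are both contained in $F$. They are intervals of the same line, and both contain $q$. If they were different, then one of them would contain a vertex bounding the other one. This site of $F$ would be a vertex in only one of $x$ and $x'$, which is impossible. So $I=I'$, and in particular $n=n'$. Replacing $\pi$ by $\pi'$ therefore activates and deactivates the same wires in both contexts, with the same weights.

In all cases $\gamma_x(\pi')/\gamma_x(\pi)=\gamma_{x'}(\pi')/\gamma_{x'}(\pi)$, so $\gamma_x=\gamma_{x'}$.
\end{proof}

\section{An obstruction to full support}\label{sec_obstruction}

The weights $\beta_n$ are unbounded. In this section we show that white vertices cannot survive in large meshes under bounded weights, even if the sliders are pushed in one direction with an arbitrary force.

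\subsection{Balanced measures}

\begin{definition}[Move]
A \textbf{move at $u$} is a pair $(x,y)$ of elements of $Z_n$ that differ in exactly one parameter, which is a parameter at $u$. Its \textbf{displacement} $\delta(x,y)$ is $t'-t$ if it takes a slider from position $t$ to position $t'$, and is $0$ if it changes a color or a wire.
\end{definition}

Let $\nu$ be a probability measure on $Z_n$ and $P$ a finite set of vertices. We denote by $\nu_P$ the conditional law of $\nu$ given the parameters outside $P$. It is a law on the finitely many elements of $Z_n$ that have these parameters.

\begin{definition}[Balanced measure]
Let $\alpha\in\R$ and $K\geq 0$. The measure $\nu$ is \textbf{$(\alpha,K)$-balanced} if for every finite $P$ and almost every value of the parameters outside $P$, every move $(x,y)$ between configurations having these parameters satisfies
\[
\nu_P(y)\geq e^{\alpha\delta(x,y)-K}\,\nu_P(x).
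\]
\end{definition}

\begin{theorem}[Disappearance of white vertices]\label{thm_black}
Let $n\geq(128e^{4K})^6$ be even. If $\nu$ is $(\alpha,K)$-balanced and invariant under $3\Z^2$, then almost surely all the vertices are black.
\end{theorem}

The proof is a counting argument in the style of Peierls \cite{Pei36}. The threshold does not depend on $\alpha$ because a white vertex holds its slider far from both ends of the track, so that one of the two directions is always favorable.

\begin{proof}
Assume that some vertex $u_0$ is white with positive probability. Let $P=u_0+[-L,0]^2$, whose corner is $u_0$ and whose border has $4L$ vertices. For $x\in Z_n$, let $W(x)$ be the set of white vertices in the interior of $P$. Let $E_N$ be the event that $u_0$ is white and $|W(x)|=N$. By Theorem \ref{thm_ergodic} applied to the action of $3\Z^2$,
\begin{equation}\label{eq_lower}
\liminf_{L\to\infty}\sum_{N\geq L^{3/2}}\nu(E_N)>0.
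\end{equation}
We now fix the parameters outside $P$ and bound $\nu_P(E_N)$ from above. The constants hidden in $O(L)$ depend on $n,\alpha,K$ only.

\emph{Many sliders are immobilized.} Let $x\in E_N$ and let $W_0(x)$ be the set of vertices of type $0$ in $W(x)$. By (P1) and (P2), each white vertex has a white successor, whose type is larger by $1$. It therefore reaches a white vertex of type $0$ in at most two steps. This vertex lies in the interior of $P$ for all but at most $4L$ elements of $W(x)$, and a given vertex is reached from at most $1+2+3$ vertices. Hence $|W_0(x)|\geq(N-4L)/6$.

\emph{Releasing the sliders.} Let $J=\{n,\ldots,2n\}$ if $\alpha\geq 0$ and $J=\{0,\ldots,n\}$ otherwise, so that $\alpha(t-n)\geq 0$ for $t\in J$. For $\tau\in J^{W_0(x)}$, we transform $x$ into a configuration $\Psi(x,\tau)$ in two stages, skipping the operations that change nothing.
\begin{itemize}
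\item Visit the vertices $(a,b)$ of the border other than the corner, by decreasing $a+b$. The current vertex has a successor on the border, which is already white. Activate the wire leading to that successor. Then bring the slider of the current vertex, if there is one, to position $n$, and make the vertex white.
\item Visit the vertices $u=(a,b)$ of $W(x)$ by increasing $a+b$. Deactivate the two wires entering $u$. This preserves (P2), because each of them comes from an interior vertex, which is by now black, or from a border vertex having an active wire along the border. Then make $u$ black and, if $u\in W_0(x)$, bring its slider from $n$ to $\tau(u)$.
\end{itemize}
Each operation is a move at a vertex of $P$. The first stage has $O(L)$ moves, whose displacements are at most $2n$ in absolute value. The second one has at most $4N$ moves, all of which satisfy $\alpha\delta\geq 0$. As a result,
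\begin{equation}\label{eq_gain}
\nu_P(\Psi(x,\tau))\geq e^{-4KN-O(L)}\,\nu_P(x).
\end{equation}

\emph{Counting preimages.} We claim that a configuration $z$ equals $\Psi(x,\tau)$ for at most $64^Ne^{O(L)}$ pairs $(x,\tau)$ with $x\in E_N$. There are $e^{O(L)}$ possibilities for the parameters of $x$ on the border. Next, scan the interior by decreasing $a+b$. If both successors of the current vertex are black in $x$, then by (P1) and (P2) its outgoing wires are inactive and it is black. Otherwise, record its color and its outgoing wires using three binary symbols. The second case happens at most $2(N+4L)$ times, so a binary word of length $6(N+4L)$ determines all the colors and wires of $x$. The interior sliders of $x$ are at $n$ for white vertices and agree with $z$ for black vertices, and $\tau$ can be read in $z$. This proves the claim.

Summing \eqref{eq_gain} over $x\in E_N$ and $\tau$ gives
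\[
n^{(N-4L)/6}\,e^{-4KN-O(L)}\,\nu_P(E_N)\leq 64^Ne^{O(L)}.
\]
By the choice of $n$, it follows that $\nu_P(E_N)\leq 2^{-N}e^{O(L)}$. The bound is uniform in the parameters outside $P$, so it holds for $\nu(E_N)$, which contradicts \eqref{eq_lower}.
\end{proof}

\subsection{Nearly linear cocycles}

\begin{definition}[Nearly linear cocycle]
A cocycle $M$ on $X$ is \textbf{nearly linear} if there exist $K\geq 0$ and real numbers $(\alpha_n)_{n\geq 2}$ such that $|M(x,y)-\alpha_n\delta(x,y)|\leq K$ for every $n$ and every move $(x,y)$ in $Z_n$.
\end{definition}

\begin{corollary}\label{cor_obstruction}
A shift-invariant measure which is Gibbs for a nearly linear cocycle does not have support $X$.
\end{corollary}
\begin{proof}
Suppose that such a measure has support $X$. Take an even $n\geq(128e^{4K})^6$ and let $\nu$ be the measure conditioned on the open set $Z_n$. It is invariant under $3\Z^2$, and is still Gibbs because $Z_n$ is closed under finite modifications. The parameters outside a finite set $P$ determine the configuration outside a finite set of sites, so $\nu_P(y)=e^{M(x,y)}\nu_P(x)$ for all $x,y$ having these parameters. Thus $\nu$ is $(\alpha_n,K)$-balanced. By Theorem \ref{thm_black}, the non-empty open set of elements of $Z_n$ whose origin is white has measure zero, a contradiction.
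\end{proof}

\section{Applications}\label{sec_applications}

\subsection{Finite-range interactions}

So far, only even meshes have been used in the obstruction. The odd ones come into play here: the constraints that they put on an interaction prevent it from sensing the length of a wire.

\begin{proposition}\label{prop_finite_range}
Let $\Phi$ be an interaction of range $r\geq 1$. If $M=M_\Phi$ is shift-invariant on $X$, then it is nearly linear.
\end{proposition}
\begin{proof}
The two assumptions imply the following property:
\begin{itemize}
\item[($*$)] $M(x,y)$ only depends on the restrictions of $x$ and $y$ to the $r$-neighborhood of the set where they differ, considered up to a common translation.
\end{itemize}
In particular, $M$ takes finitely many values on the pairs that differ on a set of diameter at most $6r$. This takes care of the changes of color, and of the changes of wire when $n<6r$.

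\emph{Sliders.} A move of a slider is a succession of unit moves in the same direction, each of which changes one site. When this site is at distance more than $r$ from all the vertices, its $r$-neighborhood meets no other line. By ($*$), all the unit moves $t\to t+1$ of this kind have the same value $\alpha$, whatever the mesh is. A track contains at most $3(2r+1)$ other sites. Hence there is a constant $K_1$ such that $|M-\alpha\delta|\leq K_1$ on all the moves of sliders. We take $\alpha_n=\alpha$ for all $n$.

\emph{Wires.} Let $(x,y)$ change a horizontal wire from $u$ to $v$, with $n\geq 6r$. Vertical wires are treated by exchanging the coordinates. The $r$-neighborhood of the wire meets at most four tracks. Bringing their sliders to $n$ in both $x$ and $y$ changes $M(x,y)$ by at most $8K_1$, because the terms $\alpha\delta$ cancel. We may therefore assume that these sliders are at $n$.

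Call \emph{context} the following data: the type of $u$, the colors of $u$ and $v$, and the six bits that are next to $u$ or $v$ on the other wires. There are finitely many contexts, so we may fix one. Note that (R6) holds at $u$ for both values of the first bit of the changing wire, and at $v$ for both values of its last bit, since both values occur in $x$ and $y$.

For integers $a,b$ such that $m=b-a\geq 6r$, we build $x^{a,b}\in X_m$ as follows. Place $u$ at the site $(a,0)$ and $v$ at the site $(b,0)$, with the given context, and give the bit $k\bmod 2$ to the site $(k,0)$ for $a<k<b$. Make the other vertices white if they lie in the quadrant $(a,0)+[0,\infty)^2$, and black otherwise. Among the wires that are not yet specified, give first bit $1$ to those that start in the quadrant, and make the others inactive. Put all the sliders at $m$. This configuration obeys the rules for either parity of $m$, and so does the configuration $y^{a,b}$ obtained from it by changing the wire from $u$ to $v$. Let
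\[
h(a,b)=M(x^{a,b},y^{a,b}).
\]
By ($*$), one has $M(x,y)=\pm h(a,b)$ whenever $b-a=n$, so we need to bound $h$.

Translating the pair $(x^{a,b},y^{a,b})$ one step to the right yields $(y^{a+1,b+1},x^{a+1,b+1})$. Therefore
\begin{equation}\label{eq_anti}
h(a+1,b+1)=-h(a,b),
\end{equation}
and $|h(a,b)|$ only depends on $b-a$.

Now let $a\leq-3r$ and $b\geq 3r$, and split the sets $B$ that meet the wire into two groups. If $B$ contains a site of negative abscissa, then it lies in $(a-r,r)\times[-r,r]$, where the two configurations do not depend on $b$. Otherwise it lies in $[0,b+r)\times[-r,r]$, where they do not depend on $a$. In this range, $h(a,b)$ is thus the sum of a function of $a$ and a function of $b$. Together with \eqref{eq_anti}, this gives
\[
h(a,b)+h(a-1,b+1)=h(a-1,b)+h(a,b+1)=0.
\]
So $|h|$ is unchanged when $b-a$ increases by $2$, and it takes at most two values.
\end{proof}

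\subsection{Potentials of summable variation}

We start with an explicit estimate for local functions. We write $\|g\|$ for the supremum norm, and call \textbf{windows} the translates of $Q_r$.

\begin{lemma}\label{lem_local}
There is an absolute constant $C$ with the following property. If $g:X\to\R$ only depends on $x|_{Q_r}$ with $r\geq 1$, then for every $n$ there exists $\alpha$ such that $|M_g-\alpha\delta|\leq Cr^2\|g\|$ on all the moves in $Z_n$. If $n\leq 10r$, then one can take $\alpha=0$.
\end{lemma}
\begin{proof}
Only the windows that meet the modified sites contribute to $M_g$, each one by at most $2\|g\|$. If $n\leq 10r$ or if the move changes a color, then there are $O(r^2)$ of them. Assume from now on that $n>10r$.

Let $(x,y)$ change a wire, say between the sites $(0,0)$ and $(n,0)$. The contributing windows have centers $(k,\ell)$ with $|\ell|\leq r$, and all but $O(r^2)$ of them satisfy $4r\leq k\leq n-4r$. A window in this range meets no line other than the wire. When $k$ and $k+1$ are both in the range, the pattern of $y$ around $(k,\ell)$ is therefore the pattern of $x$ around $(k+1,\ell)$. The sum over $k$ telescopes for each $\ell$, so $M_g(x,y)=O(r^2\|g\|)$.

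Now consider a track, say $\{(k,k):1\leq k\leq 3n\}$, and fix all the other parameters. Let $H(t)$ be the sum of the values of $g$ over the windows that meet the track, when the slider is at $t$. These windows have centers $(k,k+\ell)$ with $|\ell|\leq 2r$. For all but $O(r^2)$ of them, $k$ belongs to $[0,3n]$ and is at distance more than $3r$ from $n\Z\cup\{t\}$. Such a window meets no line other than the track, and sees a constant digit $c$, which is $0$ if $k<t$ and $1$ if $k>t$. The value of $g$ on it is a number $g_{\ell,c}$ that only depends on $\ell$ and $c$. Hence
\[
H(t)=t\sum_\ell g_{\ell,0}+(3n-t)\sum_\ell g_{\ell,1}+O(r^2\|g\|).
\]
A move from $t$ to $t'$ has value $H(t')-H(t)$, so $\alpha=\sum_\ell(g_{\ell,0}-g_{\ell,1})$ is suitable.
\end{proof}

\begin{proposition}\label{prop_summable}
If $f:X\to\R$ has summable variation, then $M_f$ is nearly linear.
\end{proposition}
\begin{proof}
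Let $f^{(k)}(x)$ be the minimum of $f$ over the elements of $X$ that agree with $x$ on $Q_{2^k}$. Let $g_0=f^{(0)}$ and $g_k=f^{(k)}-f^{(k-1)}$ for $k\geq 1$. Then $f=\sum_kg_k$, the function $g_k$ only depends on $x|_{Q_{2^k}}$, and $\|g_k\|\leq\var_{2^{k-1}}(f)$ for $k\geq 1$. Since $\var_r(f)$ is non-increasing, the convergence of $\sum_r r\,\var_r(f)$ implies that $\sum_k4^k\|g_k\|<\infty$.

For a given asymptotic pair, $O(4^k)$ windows contribute to $M_{g_k}$, so $M_f=\sum_kM_{g_k}$ by absolute convergence. Apply Lemma \ref{lem_local} to each $g_k$, and let $\alpha_n$ be the sum of the resulting numbers $\alpha$, of which only finitely many are non-zero. The required inequality holds with $K=C\sum_k4^k\|g_k\|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main} for $d=2$]
The first item is Theorem \ref{thm_mrf}. If $X$ were the support of a shift-invariant Gibbs measure for a finite-range interaction $\Phi$, then $M_\Phi$ would be shift-invariant by Lemma \ref{lem_gibbs}, hence nearly linear by Proposition \ref{prop_finite_range}, contradicting Corollary \ref{cor_obstruction}. The third item follows from Proposition \ref{prop_summable}, Corollary \ref{cor_obstruction} and Theorem \ref{thm_LR}.
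\end{proof}

\section{Higher dimensions}\label{sec_higher}

The measure $\mu$ of Theorem \ref{thm_mrf} is not ergodic, because the mesh is shift-invariant. With a third dimension, all the meshes can occur in a single configuration.

Let $d\geq 3$ and let $\bot$ be a new symbol. We divide $\Z^d$ into the \textbf{planes} $\Pi_z=\Z^2\times\{z\}$ for $z\in\Z^{d-2}$, and say that a plane is \textbf{blank} if it is filled with $\bot$. Let $Y$ be the set of configurations in which every plane is blank or carries an element of $\widehat X$. It is a nearest-neighbor SFT. For $x\in\widehat X$, let $\overline x\in Y$ be equal to $x$ on $\Pi_0$ and blank elsewhere.

\begin{proof}[Proof of Theorem \ref{thm_main} for $d\geq 3$]
Fill the planes independently, each one being blank with probability $1/2$ and distributed according to $\mu$ otherwise. This measure is shift-invariant with support $Y$. It is ergodic, since its restriction to the action of $\Z^{d-2}$ is a Bernoulli shift. Its conditional law on a finite set $F$ is a product over the planes meeting $F$. In each of them, $\partial F$ reveals whether the plane is blank and, if it is not, determines the conditional law by Theorem \ref{thm_mrf}. So it is a Markov random field.

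Suppose that $Y$ is the support of a shift-invariant Gibbs measure for $M$, where $M=M_\Phi$ has range $r$ or $M=M_f$ with $f$ of summable variation. Let $G_n\subseteq Y$ be the set of configurations in which $\Pi_0$ carries an element of $Z_n$ and $\Pi_z$ is blank for $0<|z|\leq n$. It is non-empty, open and closed under finite modifications. We claim that there exist $K$ and $(\alpha_n)$ such that, for all large $n$,
\begin{equation}\label{eq_higher}
|M-\alpha_n\delta|\leq K\quad\text{on all the moves performed in the plane $\Pi_0$ of an element of $G_n$.}
\end{equation}

If $M=M_\Phi$, then $(x,y)\mapsto M(\overline x,\overline y)$ is the cocycle of a planar interaction of finite range, obtained by grouping the sets $B$ according to $B\cap\Pi_0$. It is shift-invariant by Lemma \ref{lem_gibbs}, hence nearly linear by Proposition \ref{prop_finite_range}. For $n\geq r$ it gives the value of $M$ on the moves in question, which proves \eqref{eq_higher}.

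If $M=M_f$, write $f=\sum_kg_k$ as in Proposition \ref{prop_summable}, reading the non-blank planes in the alphabet $A$. This time $\sum_k2^{kd}\|g_k\|<\infty$. Let $\rho=2^k$. If $n\leq 10\rho$, then a move affects $O(\rho^d)$ windows of $g_k$. If $n>10\rho$, then every window meeting $\Pi_0$ is blank outside $\Pi_0$, so on our moves $M_{g_k}$ is the cocycle of the planar function
\[
x\mapsto\sum_{|z|\leq\rho}g_k(\sigma^{(0,z)}(\overline x)).
\]
This function only depends on $x|_{Q_\rho}$ and has norm $O(\rho^{d-2}\|g_k\|)$, so Lemma \ref{lem_local} applies. In both cases $M_{g_k}$ is within $O(2^{kd}\|g_k\|)$ of a multiple of $\delta$, whose coefficient only depends on $k$ and $n$ and vanishes in the first case. Summing over $k$ proves \eqref{eq_higher}.

Take $n$ even and large, condition the measure on $G_n$, and let $\nu$ be the law of the plane $\Pi_0$. It is invariant under $3\Z^2$. By \eqref{eq_higher}, the inequalities defining an $(\alpha_n,K)$-balanced measure hold when one also conditions on all the other planes. They are linear in the conditional probabilities, so they still hold after averaging over those planes. By Theorem \ref{thm_black}, the non-empty open set of elements of $G_n$ whose origin is white has measure zero, a contradiction. Equilibrium measures are covered by Theorem \ref{thm_LR}.
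\end{proof}

\section{Future directions}\label{sec_future}

Our two-dimensional SFT is not transitive. We do not know whether a $\Z^2$-SFT which is the support of an \emph{ergodic} Markov random field is always the support of a shift-invariant Gibbs measure for a finite-range interaction.

In higher dimensions, $Y$ is transitive but not mixing. Strong irreducibility rules out such examples, because every asymptotic class is then dense, so that every Gibbs measure has full support by Lemma \ref{lem_gibbs}. The intermediate assumptions, such as topological mixing or block gluing, remain to be explored.

\appendix
\section{Background}\label{sec_background}

\subsection{Equilibrium measures}

Let $X$ be a non-empty $\Z^d$-SFT and $f:X\to\R$ be continuous. An \textbf{equilibrium measure} of $f$ is a shift-invariant probability measure $\mu$ on $X$ that maximizes $h(\mu)+\int f\,d\mu$, where $h$ is the entropy per site. Such a measure always exists, because entropy is upper semicontinuous \cite{Kel98}. The next theorem requires no mixing assumption. It goes back to \cite{LR69}; see \cite[Theorem 4.2]{Rue04} for SFTs and \cite{Mey13} for the formulation with potentials.

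\begin{theorem}[Lanford--Ruelle]\label{thm_LR}
If $X$ is an SFT and $f$ has summable variation, then every equilibrium measure of $f$ is Gibbs for $M_f$.
\end{theorem}

\subsection{The ergodic theorem}

\begin{theorem}[Ergodic theorem, see \cite{Kel98}]\label{thm_ergodic}
Let $T$ be a probability-preserving action of $\Z^2$ and $E$ an event. As $L\to\infty$, the proportion of $p\in[-L,0]^2$ such that $T^p(x)\in E$ converges almost surely to the conditional probability of $E$ given the invariant events.
\end{theorem}

The limit is positive almost everywhere on $E$. Indeed, the set on which it vanishes is invariant, so its intersection with $E$ has measure zero.

\end{document}
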